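\documentclass[a4paper,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{Quantum limit for tracking motion in a negative mass reference frame\\ across a lossy link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of a mechanical oscillator can be followed without quantum back action if it is measured relative to a spin oscillator of negative mass. In practice, light is lost between the two oscillators, detection is imperfect, and both oscillators are noisy. Here we determine exactly how small the uncertainty of the relative motion can be when coherent light passes the two oscillators in sequence. The minimum is the root of an explicit algebraic equation in the two optical efficiencies and the two quantum cooperativities. It holds for all linear couplings fixed in advance, all measurements of the output light and all feedback forces. A stationary protocol with an optically antidamped spin, one homodyne detector and proportional feedback reaches it. For link transmission $\eta$, the protocol lowers the loss floor of the variance from the previously derived $\sqrt{(1-\eta)/(1+3\eta)}$ to $(1-\eta)/(1+\eta)$, which no Gaussian protocol can improve. Thermal noise enters as the inverse cooperativity rather than its square root. With ideal detection, the optimum requires only a position readout of the mechanical oscillator.
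\end{abstract}

\maketitle

Two oscillators with equal frequencies $\Omega$ and opposite masses rotate in opposite senses in phase space. The amplitude $a_M$ of a membrane and the conjugate amplitude $a_S^\dagger$ of a negative mass spin therefore both evolve as $e^{-i\Omega t}$, and so does $u=g_Ma_M+g_Sa_S^\dagger$. For equal weights $[u,u^\dagger]=0$, so this joint motion can be followed without quantum back action (QBA)~\cite{Hammerer09,Tsang,Polzik}. The uncertainty of the trajectory is measured by
\begin{equation}
V=\min_{g_S,g_M}\frac{\mathrm{Var}(g_MX_M+g_SX_S)+\mathrm{Var}(g_MP_M-g_SP_S)}{g_S^2+g_M^2},
\label{eq:V}
\end{equation}
where $[X_j,P_j]=i$. The variances are taken about the estimate formed from the measurement record and are averaged over records. Two ground states give $V=1$, and $V<1$ requires entanglement~\cite{Duan}. M{\o}ller \emph{et al.}~\cite{Moller} realized this reference frame and reduced the QBA variance by $32\%$. They also found that optical damping of the membrane obstructs the cancellation, limiting it to one half for matched oscillators. Thomas \emph{et al.}~\cite{Thomas} later reached a QBA suppression of $4.6$~dB and $V=0.83\pm0.02$.

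The closest theoretical results are the following. Huang \emph{et al.}~\cite{Huang} optimized the dynamically stable cascade. They found $V\propto C^{-1/2}$ at cooperativity $C$ and a floor $\sqrt{(1-\eta)/(1+3\eta)}$ at link transmission $\eta$, with little further gain from measurement. Vasilyev \emph{et al.}~\cite{Vasilyev} had shown that two identical unstable oscillators with a lossless link reach $V\simeq1/C$ in the present convention, if an auxiliary measurement stabilizes them. Unstable optomechanical systems under feedback were also studied in \cite{Hofer15}. Entanglement under continuous measurement has been bounded for given dynamics~\cite{Serafini} and optimized numerically over parametric drives~\cite{Schmerling}. To our knowledge, the optimum for unequal oscillators with a lossy link and a lossy detector has remained open.

Here we find this optimum and give a protocol that reaches it. The work is analytical, and all derivations are in the Supplementary Information.

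We consider the layout of \cite{Moller}. Coherent light interacts with the spin, passes a link of transmission $\eta$, interacts with the membrane, and is detected with efficiency $\eta_d$. The couplings are linear and Markovian and otherwise arbitrary. They may involve any number of optical modes, weight the two sidebands unequally, and vary in time. The only constraint is that the QBA force noise on oscillator $j=S,M$ is at most $C_j$ times its thermal force noise, so that $C_j$ is the available quantum cooperativity. With bath occupations $n_j$, define
\begin{equation}
s_\pm=1\pm V,\qquad
k_j=\frac1{C_j}\Big(1-\frac{V}{2n_j+1}\Big),\qquad
\ell=\frac{1-\eta_d}{\eta_d},\qquad
A_\pm=s_\mp-\frac{\eta s_\pm^2}{s_\pm+k_S}.
\label{eq:defs}
\end{equation}
For a hot bath, $k_j$ is simply $1/C_j$. Let $V_*$ be the solution in $(0,1)$ of
\begin{equation}
\frac{k_MA_+}{A_++k_M}+\frac{k_MA_-}{A_-+k_M}+2\ell=0,\qquad A_++k_M>0,
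\label{eq:main}
\end{equation}
and set $V_*=1$ if there is none. We establish three statements.

\emph{(i) The bound.} Let the oscillators start in a product Gaussian state. Then $V\ge V_*$ at all times, for all couplings and local quadratic Hamiltonians fixed in advance, all measurements of the detected light, and all feedback forces. Photon counting and collective measurements on stored output light are included. For Gaussian measurements, the logarithmic negativity of the conditional state is at most $-\ln V_*$. For homodyne or heterodyne detection, the couplings may also depend on the record.

\emph{(ii) The bound is sharp.} If $V_*<1$, then constant couplings, one homodyne detector and proportional feedback give a stable steady state with $V=V_*$. No conditioning on the record is needed. In one degenerate case, $V_*$ is instead approached arbitrarily closely. The protocol works in the rotating wave regime and prescribes the ratio of the two readout rates. For a power-broadened spin, this ratio is set by the probe power at constant $C_S$.

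\emph{(iii) Position readout.} Suppose the membrane is coupled without optical damping, as in a resonantly driven broadband cavity. Then (i) and (ii) hold with $V_*$ replaced by the solution $V_{\rm pos}$ in $(0,1)$ of
\begin{equation}
(A_--A_+)^2=(A_++A_-+2k_M)(A_++A_-+2\ell),
\label{eq:pos}
\end{equation}
with $V_{\rm pos}=1$ if there is none. For $\eta_d=1$ the two equations coincide, so a position readout of the membrane is then optimal among all couplings.

Equation~\eqref{eq:main} implies, for every detection efficiency,
\begin{equation}
\frac{1-\eta}{1+\eta}\;\le\;V_*\;\le\;\frac{1-\eta+\eta/C_S+1/C_M}{1+\eta}.
\label{eq:bracket}
\end{equation}
The uncertainty is thus linear in the link loss and in the inverse cooperativities. The left side lies below the floor of \cite{Huang} for all $0<\eta<1$. It is also the limit of every Gaussian protocol that uses the same link, including protocols with squeezed light, memories or repeated passes. This is a form of the known impossibility of Gaussian entanglement distillation~\cite{Giedke,Namiki}. At high cooperativity, a single pass of coherent light is therefore as good as any of them.

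For comparison, quantum nondemolition (QND) coupling of both oscillators to the amplitude quadrature, with phase detection, gives at best
\begin{equation}
V_{\rm QND}^2=\frac{(1+k_S)(1+k_M)-\eta}{\eta_d\,(1+3\eta+k_S+\eta k_M)}.
\label{eq:qnd}
\end{equation}
When $\epsilon=1-\eta$, $\ell$ and $k_j$ are all small, $A_\pm\simeq\epsilon+k_S\mp2V$, and
\begin{equation}
V_{\rm QND}\simeq\tfrac12\sqrt{\epsilon+k_S+k_M},\qquad
V_{\rm pos}\simeq\tfrac12\sqrt{(\epsilon+k_S+k_M)(\epsilon+k_S+\ell)}.
\end{equation}
Changing the spin coupling and adding feedback thus gains a factor $\sqrt{\epsilon+k_S+\ell}$ without any change to the membrane. Without losses and for equal large cooperativities, $V_*\simeq1/(\sqrt2\,C)$, a factor $\sqrt2$ below the result of \cite{Vasilyev}.

The mechanism is easiest to see without thermal noise. Let the spin be purely heated and the membrane purely cooled, both at a rate $\Gamma$ and through the same optical sideband $q$. In the rotating frame,
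\begin{equation}
\dot a_S^\dagger=\tfrac{\Gamma}{2}a_S^\dagger+\sqrt\Gamma\,q,\qquad
\dot a_M=-\tfrac{\Gamma}{2}a_M-\sqrt\Gamma\big[\sqrt\eta\,(q+\sqrt\Gamma a_S^\dagger)+\sqrt{1-\eta}\,v\big],
\end{equation}
where $v$ is the vacuum admitted by the loss. The combination $u=a_M+\sqrt\eta\,a_S^\dagger$ obeys
\begin{equation}
\dot u=-\tfrac{\Gamma}{2}u-\sqrt{\Gamma(1-\eta)}\,v .
\end{equation}
The QBA of the probe cancels at all frequencies, although $u$ is strongly damped by the light, and $V\to(1-\eta)/(1+\eta)$. The cancellation needs \emph{opposite} optical damping rates, whereas \cite{Moller} matched the total linewidths. This is a continuous counterpart of the pulsed scheme of \cite{Hofer11}. On its own it has no steady state, because the spin amplitude grows and the output light does not reveal it. The optimal couplings for finite cooperativity generically make the growing mode visible to the homodyne detector that reads $u$. Feedback then stabilizes this mode at no cost in $V$.

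Table~\ref{tab} evaluates the formulas. For the efficiencies and cooperativities reported in \cite{Moller}, QND readout gives no entanglement in the hot-bath model, while $V_*=0.80$. For those of \cite{Thomas}, $V_*=0.40$. This is already below the floor of $0.43$ that \cite{Huang} gives for infinite cooperativity. These are values of the ideal model, which omits technical noise such as the broadband spin noise present in \cite{Thomas}.

The protocol requires a spin coupling dominated by the heating sideband. The sideband weights can be tuned through the probe detuning and polarization~\cite{RMP,Karg}, but whether a given $C_S$ survives this tuning depends on the level scheme. The stabilized mode can be strongly excited and must remain in the linear regime. If the prescribed ratio of readout rates is out of reach, (i) still holds but need not be sharp. Statement (i) does not cover heralded protocols, non-Gaussian detection combined with adaptive couplings, or multi-pass geometries~\cite{Karg} at finite cooperativity. It concerns the uncertainty of the motion, and we make no claim about the spectral sensitivity to a force.

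In conclusion, we have obtained the exact limit on the uncertainty of motion in a negative mass reference frame for the cascaded hybrid system, with link loss, detection loss and thermal noise on both oscillators. The square-root floor of the stable schemes is not fundamental. An antidamped spin under homodyne feedback removes it and reaches the limit with coherent light.

\clearpage
\begin{center}\textbf{\large Supplementary Information}\end{center}

\section{Setup}

\subsection{Spin and mechanical oscillators}

We write $r_j=(X_j,P_j)^T$, with $[r_j,r_j^T]=iJ$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The light is a vector $y(t)$ of quadratures of finitely many traveling modes, with $[y(t),y^T(t')]=i\mathcal J\delta(t-t')$, where $\mathcal J$ is a direct sum of copies of $J$. A general bilinear Markovian coupling is specified by a real matrix $G_j(t)$ and gives~\cite{Gardiner,Wiseman}
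\begin{gather}
\dot r_j=D_jr_j+G_jy_j+f_j,\qquad y_j^{\rm out}=y_j+R_jr_j,\label{eq:eom}\\
R_j=\mathcal JG_j^TJ,\qquad D_j=JH_j+\tfrac12G_jR_j-\gamma_j .\nonumber
\end{gather}
The symmetric matrix $H_j(t)$ is an arbitrary local quadratic Hamiltonian and includes the sign of the mass. The rate $\gamma_j\ge0$ is the intrinsic half linewidth. Direct substitution gives
\begin{equation}
D_jJ+JD_j^T=-G_j\mathcal JG_j^T-2\gamma_jJ,\qquad R_jJ=-\mathcal JG_j^T .
\label{eq:real}
\end{equation}

The anticommutator correlation matrix is $\mathbf 1\,\delta(t-t')$ for a vacuum field and $N_j\delta(t-t')$ for the Gaussian thermal force $f_j$. We assume that, at all times,
\begin{equation}
G_jG_j^T\le C_jN_j,\qquad N_j\ge2\gamma_j(2n_j+1)\mathbf 1 .
\label{eq:coop}
\end{equation}
The first inequality defines the available cooperativity. The second is an equality for an ordinary thermal bath. The hot-bath limit is $n_j=\infty$ and $\gamma_j=0$, with $N_j$ unrestricted by the second inequality. We take $0<C_j<\infty$, $n_j>0$ and $0<\eta,\eta_d\le1$. Then $k_j>0$ for $0\le V\le1$.

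\subsection{Hybrid system}

The oscillators are connected by
\begin{equation}
y_S=y,\qquad
y_M=\sqrt\eta\,y_S^{\rm out}+\sqrt{1-\eta}\,v,\qquad
y_{\rm out}=\sqrt{\eta_d}\,y_M^{\rm out}+\sqrt{1-\eta_d}\,v',
\label{eq:cascade}
\end{equation}
where $y$, $v$ and $v'$ are independent vacuum fields. Phase shifts and passive mode mixing in the link can be absorbed into $G_M$ and the final measurement without changing \eqref{eq:coop}. If the membrane comes first, the labels $S$ and $M$ are exchanged in all results.

Because the equations are linear, a feedback force only displaces the oscillators and the later output light by known amounts. These displacements can be absorbed into the measurement and the estimate. In proving the bound we may therefore omit feedback and take all mean values to be zero.

\section{Theoretical model}

\subsection{Properties of the solutions}

Put $x_\pm=s_\pm/(s_\pm+k_S)$, so that $A_\pm=s_\mp-\eta s_\pm x_\pm$. For $0<V\le1$ we have $1>x_+>x_-\ge0$, and hence
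\begin{equation}
0<A_-\le1+V,\qquad A_->A_+,\qquad A_++A_->0 .
\label{eq:Aprop}
\end{equation}
At $V=0$ we have $A_+=A_->0$, and at $V=1$ we have $A_+<0$.

The left side of \eqref{eq:main} is positive at $V=0$ and tends to $-\infty$ if $A_++k_M$ decreases to zero. So either \eqref{eq:main} has a solution in $(0,1)$, or at $V=1$ we have $A_++k_M>0$ and a nonnegative left side. In both cases
\begin{equation}
-k_M<A_+<0\quad\text{at }V=V_* .
\label{eq:Aplus}
\end{equation}
Since $A_+=1-\eta-(1+\eta)V+\eta k_Sx_+$ and $k_j\le1/C_j$, this proves \eqref{eq:bracket}.

Likewise, either \eqref{eq:pos} has a solution in $(0,1)$, or its left side is at most its right side at $V=1$. At a solution, $(A_--A_+)^2>(A_++A_-)^2$, so $A_+<0$ at $V=V_{\rm pos}$ in both cases.

We show below that every solution is a lower bound and can also be approached. Each equation therefore has at most one solution. From now on $\nu$ denotes $V_*$ or $V_{\rm pos}$, and the quantities \eqref{eq:defs} are evaluated at $V=\nu$.

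\subsection{Bound for linear estimates}

For an operator $O$, let $\|O\|^2=\langle OO^\dagger+O^\dagger O\rangle$. For complex vectors, let $\sigma(a,b)=i\,a^T\mathcal J\bar b$ and $\sigma(a)=\sigma(a,a)$, with $J$ in place of $\mathcal J$ for oscillator vectors. Then $[w^Tr,(w^Tr)^\dagger]=\sigma(w)$. The Hermitian form $\sigma$ has eigenvalues $\pm1$, so each vector splits orthogonally as $a=a_++a_-$, with
\[
|a|^2=|a_+|^2+|a_-|^2,\qquad \sigma(a)=|a_+|^2-|a_-|^2 .
\]

Fix a final time $T$, complex vectors $w_j(T)$ and a square-integrable complex filter $h(t)$, and put
\[
u=w_S^Tr_S(T)+w_M^Tr_M(T),\qquad L=\eta_d^{-1/2}\int_0^Th^Ty_{\rm out}\,dt .
\]
We show that there is a number $\lambda\in[-1,1]$, independent of all these choices and of the couplings, such that
\begin{equation}
\|u-L\|^2+\lambda[L,L^\dagger]\;\ge\;\nu\,[\sigma(w_M(T))-\sigma(w_S(T))].
\label{eq:key}
\end{equation}
For $u=g_Ma_M+g_Sa_S^\dagger$, the right side is $\nu(g_S^2+g_M^2)$. The idea of propagating a partial transpose inequality is familiar from separability conditions for noisy interactions~\cite{Kafri,Li}. Here the inequality is scaled by $\nu$ and extended to the output light through $\lambda$.

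Continue $w_j$ backward in time by
\[
\dot w_M=-D_M^Tw_M+R_M^Th,\qquad \dot w_S=-D_S^Tw_S+\sqrt\eta\,R_S^Tp,
\]
where we use the abbreviations
\[
\alpha=G_S^Tw_S,\qquad\beta=G_M^Tw_M,\qquad p=h-\beta,\qquad e=\alpha-\sqrt\eta\,p .
\]
The operator $E(t)=w_S^Tr_S+w_M^Tr_M-\eta_d^{-1/2}\int_0^th^Ty_{\rm out}\,dt'$ equals $u-L$ at $t=T$. By \eqref{eq:eom} and \eqref{eq:cascade}, all terms in $r_j$ cancel from its derivative:
\[
\dot E=e^Ty-\sqrt{1-\eta}\,p^Tv-\sqrt\ell\,h^Tv'+w_S^Tf_S+w_M^Tf_M .
\]
The noise sources are white and independent, so
\[
\frac{d}{dt}\|E\|^2=|e|^2+(1-\eta)|p|^2+\ell|h|^2+w_S^\dagger N_Sw_S+w_M^\dagger N_Mw_M .
\]
Equations \eqref{eq:real} give
\begin{align*}
\tfrac{d}{dt}\sigma(w_S)&=\sigma(\alpha)-2\sqrt\eta\,\mathrm{Re}\,\sigma(p,\alpha)+2\gamma_S\sigma(w_S)
=\sigma(e)-\eta\sigma(p)+2\gamma_S\sigma(w_S),\\
\tfrac{d}{dt}\sigma(w_M)&=\sigma(\beta)-2\,\mathrm{Re}\,\sigma(h,\beta)+2\gamma_M\sigma(w_M)
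=\sigma(p)-\sigma(h)+2\gamma_M\sigma(w_M).
\end{align*}

Now consider
\[
I(t)=\|E\|^2+\nu[\sigma(w_S)-\sigma(w_M)]+\frac{\lambda}{\eta_d}\int_0^t\sigma(h)\,dt' .
\]
Inequality \eqref{eq:key} is the statement $I(T)\ge0$. For a product initial state, the uncertainty relation gives $\|E(0)\|^2\ge|\sigma(w_S)|+|\sigma(w_M)|$, so $I(0)\ge0$. It remains to show $\dot I\ge0$.

By \eqref{eq:coop} and $|\sigma(w)|\le|w|^2$, the bath terms in $\dot I$ obey
\[
w_j^\dagger N_jw_j\pm2\nu\gamma_j\sigma(w_j)\ge\Big(1-\frac{\nu}{2n_j+1}\Big)w_j^\dagger N_jw_j\ge k_j|G_j^Tw_j|^2 .
\]
With $\mu=\nu+\lambda/\eta_d$, collecting terms gives
\begin{equation}
\dot I\ge\sum_\pm\Big\{s_\pm|\alpha_\pm-\sqrt\eta\,p_\pm|^2+k_S|\alpha_\pm|^2+(s_\mp-\eta s_\pm)|p_\pm|^2+k_M|h_\pm-p_\pm|^2+(\ell\pm\mu)|h_\pm|^2\Big\}.
\label{eq:form}
\end{equation}
We complete the square twice, using the identity, valid for $c+d>0$,
\[
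c|\xi|^2+d|\xi-\zeta|^2=(c+d)\Big|\xi-\frac{d\,\zeta}{c+d}\Big|^2+\frac{cd}{c+d}|\zeta|^2 .
\]
The first three terms in \eqref{eq:form} are at least $A_\pm|p_\pm|^2$, with equality at
\begin{equation}
\alpha_\pm=\sqrt\eta\,x_\pm p_\pm .
\label{eq:alphaopt}
\end{equation}
Next, because $A_\pm+k_M>0$,
\begin{equation}
A_\pm|p_\pm|^2+k_M|h_\pm-p_\pm|^2\ge Z_\pm|h_\pm|^2,\qquad Z_\pm=\frac{k_MA_\pm}{A_\pm+k_M},
\label{eq:Z}
\end{equation}
with equality at $p_\pm=k_Mh_\pm/(A_\pm+k_M)$. Hence
\[
\dot I\ge\sum_\pm(Z_\pm+\ell\pm\mu)|h_\pm|^2 .
\]

At $\nu=V_*$, the definition of $V_*$ together with \eqref{eq:Aprop} and \eqref{eq:Aplus} gives
\begin{equation}
Z_++Z_-+2\ell\ge0,\qquad Z_+\le0,\qquad Z_-\le1+\nu .
\label{eq:Zprop}
\end{equation}
Choose $\mu=Z_-+\ell$. Both coefficients are then nonnegative, so $\dot I\ge0$. Moreover, \eqref{eq:Zprop} gives $-\ell\le\mu\le1+\nu+\ell$. Since $\eta_d(1+\ell)=1$, it follows that $\lambda=\eta_d(\mu-\nu)$ lies in $[-1,1]$. This proves \eqref{eq:key}.

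\subsection{Membrane without optical damping}

The optical damping term $\frac12G_MR_M$ vanishes exactly when $G_M\mathcal JG_M^T=0$. This includes any coupling to the position alone. In this case $\sigma(\beta)=0$, that is, $|\beta_+|=|\beta_-|$. We may therefore replace $k_M$ in the two sectors of \eqref{eq:form} by any numbers $k_\pm$ with $k_++k_-=2k_M$. At $\nu=V_{\rm pos}$, take
\begin{equation}
b=\frac{A_--A_+}{A_++A_-+2k_M}>0,\qquad k_\pm=\mp\frac{A_\pm}{b}(1\pm b).
\label{eq:b}
\end{equation}
These sum to $2k_M$, and $A_\pm+k_\pm=|A_\pm|/b>0$. Completing the square as in \eqref{eq:Z} now gives $Z_\pm=A_\pm(1\pm b)$, with equality at $p_\pm=(1\pm b)h_\pm$. Then
\[
Z_++Z_-+2\ell=A_++A_-+2\ell-\frac{(A_--A_+)^2}{A_++A_-+2k_M},
\]
which vanishes at a solution of \eqref{eq:pos} and is nonnegative if $V_{\rm pos}=1$. The other two conditions in \eqref{eq:Zprop} follow from $A_+<0<A_-\le1+\nu$. Thus \eqref{eq:key} holds with $\nu=V_{\rm pos}$.

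\subsection{Arbitrary measurements}

Any measurement can be realized as a projective measurement on the output light and an independent ancilla. An estimate $\tilde u$ computed from its result is then a normal operator that commutes with $u$ and $u^\dagger$. For $u=g_Ma_M+g_Sa_S^\dagger$, the mean square error $\|u-\tilde u\|^2$ is the numerator of \eqref{eq:V}. We may assume that it is finite. We reduce this case to \eqref{eq:key} by a projection argument in the spirit of Holevo's theory of Gaussian estimation~\cite{Holevo}.

Since $|\lambda|\le1$, the form
\[
(a,b)_\lambda=(1+\lambda)\langle ab^\dagger\rangle+(1-\lambda)\langle b^\dagger a\rangle
\]
is positive semidefinite. Let $L_0$ be the orthogonal projection of $u$ onto the closed span of the linear output operators, in the Hilbert space defined by this form. Put $\delta=u-L_0$.

Let $Q$ be a Hermitian linear output operator and $W=e^{iQ}$. The joint state is Gaussian with zero mean, so Wick's theorem gives, for any linear operator $a$,
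\[
\langle aW^\dagger\rangle=-i\langle aQ\rangle\langle W^\dagger\rangle,\qquad
\langle W^\dagger a\rangle=-i\langle Qa\rangle\langle W^\dagger\rangle .
\]
Therefore $(a,W)_\lambda=-i\langle W^\dagger\rangle(a,Q)_\lambda$. By continuity this holds for $a=\delta$, and so $(\delta,W)_\lambda=0$.

The operators $W$ span a strong-$*$ dense subalgebra of the bounded output operators. Expectation values of ancilla operators factor out. Thus $\delta$ is orthogonal to all bounded operators on the output light and the ancilla, and, by truncation, to $\tilde u$. It follows that
\[
(u-\tilde u,u-\tilde u)_\lambda\ge(\delta,\delta)_\lambda=\inf_L\,(u-L,u-L)_\lambda .
\]
Because $[\tilde u,\tilde u^\dagger]=0$, subtracting $\lambda[u,u^\dagger]$ from both sides and using \eqref{eq:key} gives
\begin{equation}
\|u-\tilde u\|^2\ge\inf_L\big\{\|u-L\|^2+\lambda[L,L^\dagger]\big\}\ge\nu[\sigma(w_M)-\sigma(w_S)] .
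\label{eq:any}
\end{equation}
In particular, $V\ge\nu$.

For a Gaussian measurement, the conditional covariance matrix does not depend on the result. Inequality \eqref{eq:any}, for all $w_j$, then says that the smallest symplectic eigenvalue of its partial transpose is at least $\nu$ in vacuum units. This bounds the logarithmic negativity by $-\ln\nu$~\cite{Vidal}.

The same inequality is the condition $I(0)\ge0$, which is all that we used about the initial Gaussian state. Under homodyne or heterodyne detection, the argument can therefore be restarted whenever the couplings are updated in response to the record. This completes the proof of (i) and of the bound in (iii).

\subsection{Optimal protocol}

Let $\nu<1$. We work in the rotating wave approximation with $z_S=a_S^\dagger$ and $z_M=a_M$. Let $q_+$ be the annihilation operator of the upper sideband and $q_-$ the creation operator of the lower sideband. For real coupling amplitudes $c_{j\pm}$, the equations with feedback are
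\begin{align}
\dot z_S&=\big[\tfrac12(c_{S+}^2-c_{S-}^2)-\gamma_S\big]z_S+\sum_\pm c_{S\pm}q_\pm+f_S-K_SY,\nonumber\\
q'_\pm&=\sqrt\eta\,(q_\pm\pm c_{S\pm}z_S)+\sqrt{1-\eta}\,v_\pm,\nonumber\\
\dot z_M&=-\big[\tfrac12(c_{M+}^2-c_{M-}^2)+\gamma_M\big]z_M+\sum_\pm c_{M\pm}q'_\pm+f_M-K_MY,\nonumber\\
Y&=\sum_\pm\big(q'_\pm\mp c_{M\pm}z_M+\sqrt\ell\,v'_\pm\big).
\label{eq:loop}
\end{align}
Here $Y$ is the complex amplitude at frequency $\Omega$ of one homodyne photocurrent, divided by $\sqrt{\eta_d}$. The terms $K_jY$ are resonant forces proportional to this current, applied with negligible delay~\cite{Wiseman}. The QBA rate is $\Gamma_j=c_{j+}^2+c_{j-}^2$. At full cooperativity, the thermal noise rate is $\Gamma_j/C_j=2\gamma_j(2n_j+1)$.

We choose the parameters that give equality in the bound for $h_+=h_-=1$:
\begin{gather}
p_\pm=\frac{k_M}{A_\pm+k_M}\quad\text{for }V_*,\qquad p_\pm=1\pm b\quad\text{for }V_{\rm pos},\nonumber\\
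\alpha_\pm=\sqrt\eta\,x_\pm p_\pm,\qquad\beta_\pm=1-p_\pm .
\end{gather}
In both cases $p_+>|p_-|$. With $|\alpha|^2=\alpha_+^2+\alpha_-^2$, and similarly for $\beta$, define
\begin{align}
g_S^2&=2\sqrt\eta\,(p_+\alpha_+-p_-\alpha_-)-\alpha_+^2+\alpha_-^2+\frac{|\alpha|^2}{C_S(2n_S+1)},\nonumber\\
g_M^2&=p_+^2-p_-^2+\frac{|\beta|^2}{C_M(2n_M+1)} .
\label{eq:g}
\end{align}
Both are positive. For $g_S^2$, this holds because the terms before the fraction add up to
\[
\eta\,[x_+(2-x_+)p_+^2-x_-(2-x_-)p_-^2],
\]
and $x(2-x)$ increases on $[0,1]$. The couplings and gains are
\begin{equation}
c_{S\pm}=\alpha_\pm/g_S,\qquad c_{M\pm}=\beta_\pm/g_M,\qquad g_SK_S+g_MK_M=1 .
\label{eq:settings}
\end{equation}
The unit of time is arbitrary, so \eqref{eq:settings} fixes only the ratio $\Gamma_S/\Gamma_M$ and not the overall rate. Since $|\alpha_+|>|\alpha_-|$, the spin is optically antidamped. For $V_{\rm pos}$ we have $c_{M+}=-c_{M-}$, which is a position readout.

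Now insert \eqref{eq:settings} into \eqref{eq:loop} and form $u=g_Sz_S+g_Mz_M$. The coefficients of $z_S$ and $z_M$ in $\dot u$ are
\[
\frac{\tfrac12(\alpha_+^2-\alpha_-^2)-\sqrt\eta\,(p_+\alpha_+-p_-\alpha_-)-\gamma_Sg_S^2}{g_S},
\qquad
\frac{-\tfrac12(p_+^2-p_-^2)-\gamma_Mg_M^2}{g_M}.
\]
By \eqref{eq:g}, they equal $-g_S/2$ and $-g_M/2$. Hence $u$ obeys a closed equation. With $e_\pm=\alpha_\pm-\sqrt\eta\,p_\pm$,
\[
\dot u=-\tfrac12u+\sum_\pm\big(e_\pm q_\pm-\sqrt{1-\eta}\,p_\pm v_\pm-\sqrt\ell\,v'_\pm\big)+g_Sf_S+g_Mf_M .
\]
Its stationary variance is
\[
\|u\|^2=\sum_\pm\big[e_\pm^2+(1-\eta)p_\pm^2\big]+2\ell+\frac{|\alpha|^2}{C_S}+\frac{|\beta|^2}{C_M}.
\]
The terms before the fraction in $g_S^2$ can also be written as $e_-^2-e_+^2+\eta(p_+^2-p_-^2)$. Using this,
\begin{align*}
\|u\|^2-\nu(g_S^2+g_M^2)
&=\sum_\pm\big[s_\pm e_\pm^2+k_S\alpha_\pm^2+(s_\mp-\eta s_\pm)p_\pm^2+k_M\beta_\pm^2\big]+2\ell\\
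&=Z_++Z_-+2\ell=0 .
\end{align*}
The unconditional state therefore has $V=\nu$.

It remains to stabilize the second mode. The $2\times2$ drift matrix of \eqref{eq:loop} has the eigenvalue $-\frac12$, so it is stable when its trace is below $-\frac12$. The signal part of the photocurrent is $Y_Sz_S+Y_Mz_M$, where
\[
Y_S=\sqrt\eta\,(\alpha_+-\alpha_-)/g_S,\qquad Y_M=(p_+-p_-)/g_M .
\]
Feedback lowers the trace by $K_SY_S+K_MY_M$. Under the single constraint on the gains in \eqref{eq:settings}, this can be made arbitrarily large provided that
\begin{equation}
\sqrt\eta\,(\alpha_+-\alpha_-)\,g_M^2\ne(p_+-p_-)\,g_S^2 .
\label{eq:detect}
\end{equation}
Finite gains then give a stable steady state of finite energy, and the equation for $u$ is unchanged.

If \eqref{eq:detect} fails, we shift $\alpha_-$ slightly and recompute $g_S$ from \eqref{eq:g}. The closed equation for $u$ remains valid. The difference of the two sides of \eqref{eq:detect} is a quadratic polynomial in $\alpha_-$ with nonzero leading coefficient, so every sufficiently small nonzero shift restores \eqref{eq:detect}. The variance is continuous in the shift, so $\nu$ is approached arbitrarily closely. This proves (ii) and completes (iii).

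As an example, take the second row of Table~\ref{tab} with position readout. Then $b=1.18$, $\alpha_+=1.40$, $\alpha_-=-0.10$, $g_S^2=2.48$ and $g_M^2=4.74$. The spin scatters almost entirely into its heating sideband, $\Gamma_S\simeq1.3\,\Gamma_M$, and \eqref{eq:detect} holds.

\subsection{QND readout}

In \eqref{eq:loop}, set $c_{S+}=-c_{S-}=c_S$, $c_{M-}=-c_{M+}=c_M$ and $K_j=0$. The QBA is then uncorrelated with the shot noise of $Y$, which has strength $2/\eta_d$. Let $(g_S,g_M)$ be the normalized eigenvector of the stationary conditional covariance matrix with the smallest eigenvalue $V$. Put $\alpha=g_Sc_S$ and $\beta=g_Mc_M$. Projecting the stationary Kalman equation onto this vector gives
\[
(1+k_S)\alpha^2+(1+k_M)\beta^2-2\sqrt\eta\,\alpha\beta=\eta_dV^2(\sqrt\eta\,\alpha+\beta)^2 .
\]
Minimizing the ratio of the two quadratic forms shows that $V^2$ is at least the right side of \eqref{eq:qnd}. For $k_j=0$ and $\eta_d=1$, this equals the square of the floor found in \cite{Huang}.

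\subsection{Loss limit for general Gaussian protocols}

For completeness, we derive the limit quoted after \eqref{eq:bracket}; compare \cite{Giedke,Namiki}. Let each site hold any number of modes, starting from a product Gaussian state. For linear operators $E=w_S^Tr_S+w_M^Tr_M$ on these modes, consider the property
\[
\|E\|^2+\nu[\sigma(w_S)-\sigma(w_M)]\ge0\quad\text{for all }w_S,w_M .
\]
It holds initially for $\nu\le1$. It is preserved by local Gaussian unitaries and by adding or discarding local Gaussian modes. It is also preserved by homodyne detection with feedforward, because the measured quadratures commute and contribute nothing to $\sigma$.

Sending a mode through the link replaces $y$ by $\sqrt\eta\,y+\sqrt{1-\eta}\,v$ and moves it to the other site. For an operator with coefficient vector $c$ on the received mode, the left side equals an earlier nonnegative expression plus
\[
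(1-\eta)|c|^2\mp\nu(1+\eta)\sigma(c),
\]
where the sign depends on the direction. This is nonnegative for $\nu=(1-\eta)/(1+\eta)$. Hence $V\ge(1-\eta)/(1+\eta)$ throughout any Gaussian protocol.

\begin{table}[h]
\centering
\begin{tabular}{lccccccccc}
\toprule
Parameters & $\eta$ & $\eta_d$ & $C_S$ & $C_M$ & $V_{\rm QND}$ & $V_{\rm pos}$ & $V_*$ & $\sqrt{\frac{1-\eta}{1+3\eta}}$ & $\frac{1-\eta}{1+\eta}$\\
\midrule
From \cite{Moller} & 0.53 & 0.64 & 1.1 & 1.7 & $\ge1$ & 0.90 & 0.80 & 0.43 & 0.31\\
From \cite{Thomas} & 0.53 & 0.77 & 4.9 & 19 & 0.58 & 0.48 & 0.40 & 0.43 & 0.31\\
Illustrative & 0.90 & 0.90 & 50 & 50 & 0.20 & 0.093 & 0.072 & 0.16 & 0.053\\
\bottomrule
\end{tabular}
\caption{Values of Eqs.~\eqref{eq:qnd}, \eqref{eq:pos} and \eqref{eq:main} in the hot-bath limit $k_j=1/C_j$. In the first two rows, the cooperativities are the reported ratios of QBA to thermal noise. The last two columns are the floor of \cite{Huang} and the floor reached here, both at infinite cooperativity.}
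\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{Hammerer09} K. Hammerer, M. Aspelmeyer, E. S. Polzik and P. Zoller, Phys. Rev. Lett. \textbf{102}, 020501 (2009).
\bibitem{Tsang} M. Tsang and C. M. Caves, Phys. Rev. X \textbf{2}, 031016 (2012).
\bibitem{Polzik} E. S. Polzik and K. Hammerer, Ann. Phys. (Berlin) \textbf{527}, A15 (2015).
\bibitem{Duan} L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000); R. Simon, \emph{ibid.} \textbf{84}, 2726 (2000).
\bibitem{Moller} C. B. M{\o}ller \emph{et al.}, Nature \textbf{547}, 191 (2017). Numbers are quoted from the preprint, arXiv:1608.03613.
\bibitem{Thomas} R. A. Thomas \emph{et al.}, Nat. Phys. \textbf{17}, 228 (2021); arXiv:2003.11310.
\bibitem{Huang} X. Huang, E. Zeuthen, D. V. Vasilyev, Q. He, K. Hammerer and E. S. Polzik, Phys. Rev. Lett. \textbf{121}, 103602 (2018).
\bibitem{Vasilyev} D. V. Vasilyev, C. A. Muschik and K. Hammerer, Phys. Rev. A \textbf{87}, 053820 (2013). Their optical depth $d$ corresponds to $C=d/[2(2n+1)]$.
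\bibitem{Hofer15} S. G. Hofer and K. Hammerer, Phys. Rev. A \textbf{91}, 033822 (2015).
\bibitem{Serafini} A. Serafini and S. Mancini, Phys. Rev. Lett. \textbf{104}, 220501 (2010); M. G. Genoni, S. Mancini and A. Serafini, arXiv:1203.3831.
\bibitem{Schmerling} K. Schmerling, K. Winkler, U. Deli\'c, A. Kugi and A. Deutschmann-Olek, arXiv:2612.39324.
\bibitem{Giedke} G. Giedke and J. I. Cirac, Phys. Rev. A \textbf{66}, 032316 (2002).
\bibitem{Namiki} R. Namiki, O. Gittsovich, S. Guha and N. L\"utkenhaus, Phys. Rev. A \textbf{90}, 062316 (2014).
\bibitem{Hofer11} S. G. Hofer, W. Wieczorek, M. Aspelmeyer and K. Hammerer, Phys. Rev. A \textbf{84}, 052327 (2011).
\bibitem{RMP} K. Hammerer, A. S. S{\o}rensen and E. S. Polzik, Rev. Mod. Phys. \textbf{82}, 1041 (2010).
\bibitem{Karg} T. M. Karg, B. Gouraud, K. Hammerer and P. Treutlein, Phys. Rev. A \textbf{99}, 063829 (2019).
\bibitem{Gardiner} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993); H. J. Carmichael, \emph{ibid.} \textbf{70}, 2273 (1993).
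\bibitem{Wiseman} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2010).
\bibitem{Kafri} D. Kafri and J. M. Taylor, arXiv:1311.4558.
\bibitem{Li} A. Li, D. Miki and Y. Chen, arXiv:2605.26215.
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, 1982).
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\end{thebibliography}

\end{document}
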